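\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\Y{{\mathbb Y}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Counting partial differential varieties]{B\'ezout's Theorem and the Ax--Grothendieck Theorem for Partial Differential Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

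\begin{abstract}
We first prove that a consistent system of algebraic partial differential equations and inequations has, modulo almost every prime, a solution in a finitely generated field. This turns partial differential varieties into finite-dimensional algebraic varieties over imperfect fields. We then define an intrinsic length and prove B\'ezout's theorem as an equality: $n$ differential hypersurfaces of degrees $r_1,\ldots,r_n$ in $\PP^n$ which meet in differential dimension zero have an intersection of length $r_1\cdots r_n$. These two results are unconditional. Finally, assuming resolution of singularities in positive characteristic, we prove that in a differentially closed field with any number of commuting derivations, every injective definable self-map of a definable set is surjective.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems say that algebraic varieties can be counted much like finite sets. By B\'ezout's theorem, $n$ hypersurfaces of degrees $r_1,\ldots,r_n$ which meet properly in $\PP^n$ have exactly $r_1\cdots r_n$ common points, counted with multiplicity. By the theorem of Ax and Grothendieck \cite{ax,ega}, an injective self-map of a variety is surjective.

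It is natural to ask for both theorems in the differential algebra of Ritt and Kolchin \cite{ritt,kolchin}. Gao, Li and Yuan \cite{GLY} developed a generic intersection theory for ordinary differential varieties and defined their differential degree by means of Chow forms. Li \cite{Li} carried this over to a class of partial differential varieties. However, these intersection theorems concern generic or quasi-generic hypersurfaces, and what they compute is dimensions, orders and Kolchin polynomials. In the partial case the differential degree has not been interpreted as a count, and the number of points into which the Chow form factors depends on a ranking \cite[Remark 5.10]{Li}. For arbitrary partial differential equations, the results of B\'ezout type that we know of are inequalities, such as those of \cite{FS}.

Counting meets two obstacles. With several derivations, $n$ equations in $n$ unknowns usually have an infinite-dimensional set of solutions. One cannot in general cut this set down by further equations, because these need not be compatible with the given ones; see \cite{kowalski} for how rigid such sets can be. Moreover, the classical reduction to finite fields is not available, since a finite field has no nonzero derivation. In fact, no way of counting differential varieties is multiplicative in fibrations (Example \ref{ex-fubini}). So what does the product of the degrees count? And can a partial differential variety be mapped injectively onto a proper part of itself?

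We approach both questions through characteristic $p$, where the powers $\delta^{p^j}$ of a derivation are again derivations and supply compatible equations. We prove the following results, for any number of commuting derivations.
\begin{itemize}
\item[1)] \emph{A consistent system of algebraic partial differential equations and inequations has, modulo almost every prime, a solution in a finitely generated field} (Theorem \ref{th-modp}).
\item[2)] \emph{If $n$ differential hypersurfaces of degrees $r_1,\ldots,r_n$ in $\PP^n$ meet in differential dimension zero, then their intersection has length $r_1\cdots r_n$} (Theorem \ref{th-bezout}). The length depends only on the differential coordinate ring of the intersection. No genericity is assumed.
\item[3)] \emph{Assume resolution of singularities over $\F_p$ for infinitely many $p$. Then every injective definable self-map of a definable set in a partial differentially closed field of characteristic zero is surjective} (Theorem \ref{th-ax}). This covers all differential varieties and all piecewise differential rational maps.
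\end{itemize}
We have not been able to remove the hypothesis in 3). A Lean formalization of resolution in arbitrary positive characteristic was recently released, as reported in \cite[Remark 2]{PS}. It is unpublished and we have not checked it, so we state the weak form that we need as a hypothesis. It is used only in section 5.

Several of our tools come from elsewhere. Separably closed differential fields of large characteristic were studied by Chatzidakis and Hrushovski \cite{CH}, and Lemma \ref{lem-tower} is a variant of a structure theorem of Tressl \cite{tressl}. Discarding varieties all of whose closed points have degree divisible by $p$ is the idea behind Vishik's isotropic motives \cite{vishik}. The passage from resolution to additive invariants through weights is due to Gillet and Soul\'e \cite{GS} and Bondarko \cite{bondarko}. Annala, Satriano and Sundbo \cite{ASS} used it at the characteristic over perfect fields, under a similar hypothesis. Our counting polynomial is an analog, for imperfect fields, of the virtual Poincar\'e polynomial of real varieties \cite{MP}.

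The rest of the paper runs as follows. Section 2 collects preliminary results. In section 3, we construct solutions modulo $p$. In section 4, the length is defined and B\'ezout's theorem is proved. Section 5 is devoted to the Ax--Grothendieck theorem.

\section{Preliminaries}

In this section, we fix notation and recall some facts from differential algebra \cite{kolchin} and intersection theory \cite{fulton}.

\subsection{Differential fields and definable sets}
Let $\Delta=\{\delta_1,\ldots,\delta_m\}$ with $m\geq1$. A \emph{$\Delta$-ring} is a commutative ring, of any characteristic, on which the $\delta_i$ act as commuting derivations. Let $\E$ be a universal $\Delta$-field of characteristic $0$. We write $\E\{\Y\}$ for the ring of $\Delta$-polynomials in $\Y=(y_1,\ldots,y_n)$, and $[f_1,\ldots,f_k]$ for the $\Delta$-ideal generated by the $f_i$. By a \emph{coefficient ring} we mean a $\Delta$-subring of $\E$ which is finitely generated as a $\Delta$-ring.

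A $\Delta$-polynomial $F(y_0,\ldots,y_n)$ is \emph{$\Delta$-homogeneous} of degree $r$ if
$$F(\lambda y_0,\ldots,\lambda y_n)=\lambda^rF(y_0,\ldots,y_n)$$
for a $\Delta$-indeterminate $\lambda$. Its zero set in $\PP^n(\E)$ is then well defined.

Definable sets are allowed parameters. The theory $\mathrm{DCF}_{0,m}$ of $\E$ eliminates quantifiers, and the definable closure of a set is the $\Delta$-field that it generates \cite{mcgrail}. So the definable sets are the Boolean combinations of $\Delta$-varieties. By compactness, a definable map is given piecewise by finitely many tuples of $\Delta$-rational functions.

\begin{lemma}\label{lem-transfer}
Let $\sigma$ be a universal sentence with parameters $b$ which holds in $\E$. Then there is a coefficient ring $R$ containing $b$ with the following property: for every $\Delta$-homomorphism from $R$ to a $\Delta$-field $K$ of any characteristic, $\sigma$ holds in $K$ for the image of $b$.
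\end{lemma}
\begin{proof}
By quantifier elimination, $\sigma$ holds in every differentially closed extension of $\Q\langle b\rangle$. Being universal, it holds in every $\Delta$-field extension of $\Q\langle b\rangle$. A homomorphism from a field is injective, so $\sigma$ follows from the axioms of $\Delta$-fields and the equations satisfied by the elements of $\Q\langle b\rangle$. By compactness, finitely many of these equations suffice. Let $R$ be generated by $b$ and the elements which occur in them.
\end{proof}

\subsection{Zero-cycles over a separably closed field}
Let $C$ be a separably closed field of characteristic $p>0$. By a \emph{$C$-scheme} we mean a separated scheme of finite type over $C$. The residue field of a closed point is purely inseparable over $C$. So \emph{a closed point which is not $C$-rational has degree divisible by $p$}.

\begin{definition}
A $C$-scheme $Z$ is \emph{$C$-complete} if every zero-cycle rationally equivalent to zero has degree divisible by $p$. In this case there is a map $\deg\colon\CH_0(Z)\to\F_p$.
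\end{definition}

Proper $C$-schemes are $C$-complete, and so are closed subschemes of $C$-complete schemes.

\begin{lemma}\label{lem-complete}
Let $U\subseteq Z$ be an open subscheme with $U(C)=Z(C)$. Then $U$ is $C$-complete if and only if $Z$ is. In this case the restriction $\CH_0(Z)\to\CH_0(U)$ preserves $\deg$.
\end{lemma}
\begin{proof}
Every closed point of $Z\setminus U$ has degree divisible by $p$, and the sequence $\CH_0(Z\setminus U)\to\CH_0(Z)\to\CH_0(U)\to0$ is exact.
\end{proof}

Let $Z$ be a closed subscheme of a smooth $C$-variety $M$, with Segre class $s(Z,M)$. Fulton's class $c(T_M)\cap s(Z,M)$ depends only on the scheme $Z$ \cite[Example 4.2.6]{fulton}, and it commutes with restriction to open subschemes. For a $C$-complete affine scheme $Z\subseteq\A^a_C$, we may therefore put
$$\len(Z)=\deg s(Z,\A^a_C)_0\in\F_p,$$
where the subscript denotes the component of dimension zero. When $Z$ is finite and its points are rational, this is the sum of the Samuel multiplicities of its ideal, modulo $p$. The invariant $\len$ is additive on disjoint unions. By Lemma \ref{lem-complete}, it does not change on passing to an affine open subscheme with the same $C$-points.

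\section{Algebraic solutions modulo $p$}

In this section, we prove the following theorem.

\begin{theorem}\label{th-modp}
Let $R$ be a coefficient ring. For all but finitely many primes $p$, there is a $\Delta$-homomorphism from $R$ to a $\Delta$-field which is finitely generated, as a field, over $\F_p$.
\end{theorem}

To apply it to a system $f_1=\cdots=f_k=0$, $g\neq0$ with a solution $\eta$ in $\E$, let $R$ be generated by the coefficients, by $\eta$ and by $1/g(\eta)$. The proof is an induction within the following class of rings.

\begin{definition}
Let $B$ be a ring, and let $G=\bigoplus_{t\geq1}G_t$ be a finitely generated graded $B[X_1,\ldots,X_m]$-module with each $G_t$ free over $B$. Put
$$A=\Sym_B(G),\qquad A_t=\Sym_B(G_1\oplus\cdots\oplus G_t),\qquad A_0=B.$$
A $\Delta$-ring structure on $A$ makes it a \emph{tower}, with \emph{base} $B$ and \emph{symbol} $G$, if
\begin{equation}\label{eq-tower}
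\delta_iB\subseteq A_1\quad\text{and}\quad\delta_iz-X_iz\in A_t\quad\text{for all }i,\ t\geq 1,\ z\in G_t.
\end{equation}
\end{definition}

In a tower we have $\delta_iA_t\subseteq A_{t+1}$. By the Leibniz rule, each of the following operations produces a tower:
\begin{itemize}
\item reducing modulo $p$;
\item localizing the base;
\item adjoining a constant indeterminate to the base;
\item \emph{shifting} by $c$, that is, regarding $A$ as a tower with base $A_c$ whose symbol is $A_c\otimes_BG_{c+t}$ in degree $t$.
\end{itemize}

\begin{lemma}\label{lem-tower}
For every coefficient ring $R$ there is a nonzero $h\in R$ such that $R[1/h]$ is a tower whose base is a finitely generated $\Z$-algebra.
\end{lemma}
\begin{proof}
Write $R=\Z\{\eta\}$. Let $\mathcal A$ be a characteristic set, with integer coefficients, of the defining ideal of $\eta$ in $\Q\{\Y\}$ for an orderly ranking. Let $h$ be the value at $\eta$ of the product of the separants, and let $c$ bound the orders of the elements of $\mathcal A$. Let $B$ be the ring generated by $1/h$ and the derivatives of $\eta$ of order at most $c$. Call a derivative \emph{parametric} if it is not a derivative of a leader of $\mathcal A$.

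The parametric derivatives of $\eta$ of order greater than $c$ are algebraically independent over $B$. Indeed, suppose $\sum_\mu g_\mu\mu$ vanishes at $\eta$, where the $\mu$ are distinct monomials in these derivatives and the $g_\mu$ have order at most $c$. Reduce the $g_\mu$ simultaneously with respect to $\mathcal A$ \cite[p.~80, Proposition 2]{kolchin}. The remainders $\tilde g_\mu$ have order at most $c$. The polynomial $\sum\tilde g_\mu\mu$ is reduced and vanishes at $\eta$, so it is zero. Hence each $g_\mu(\eta)=0$.

Let $G_t$ be the $B$-span of the parametric derivatives of $\eta$ of order $c+t$. Then $A=\Sym_B(G)$ is a subring of $R[1/h]$. We claim that every derivative $v$ of $\eta$ of order $c+t$, with $t\geq1$, lies in $G_t+A_{t-1}$. Use induction on the rank of $v$. If $v$ is not parametric, then it is the leader of $\theta f$ for some $f\in\mathcal A$ and some derivative operator $\theta\neq1$. We have
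$$\theta f=\sum_w\frac{\partial f}{\partial w}\,\theta w+(\text{terms of order}<c+t),$$
where $w$ runs over the derivatives of highest order in $f$. At $\eta$ the coefficients lie in $B$, and the coefficient of $v$ is a separant, hence a unit. The other $\theta w$ have lower rank than $v$. The claim follows.

Thus $A=R[1/h]$, $\delta_iB\subseteq A_1$ and $\delta_iG_t\subseteq G_{t+1}\oplus A_t$. For $z\in G_t$, define $X_iz$ to be the component of $\delta_iz$ in $G_{t+1}$. The maps $X_i$ are $B$-linear, and they commute because $\delta_i\delta_jz-X_iX_jz\in A_{t+1}$. Finally, $G_1$ generates $G$, since a parametric derivative of positive order is a first derivative of a parametric derivative.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-cut}
Let $A$ be a tower whose base $B$ is a finitely generated field of characteristic $p$. Then there is a $\Delta$-homomorphism from $A$ to a $\Delta$-field which is finitely generated as a field.
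\end{lemma}
\begin{proof}
For large $t$, $\dim_BG_t$ is a polynomial in $t$. We use induction on its degree. If the polynomial is zero, then $A$ is a polynomial ring over $B$ in finitely many variables, and $\Frac A$ is as required. Suppose it is not zero.

\emph{Step 1: a non-characteristic direction.}
After adjoining a constant indeterminate and localizing, we may assume that $B$ contains an infinite field $k$ of constants. Each associated prime of $G$ other than $(X_1,\ldots,X_m)$ meets $\sum kX_i$ in a proper subspace. Choose $X=\sum c_iX_i$, with $c_i\in k$, outside all of them. Then $X$ is injective on $G_t$ for large $t$. After shifting and passing to the fraction field of the base, we may assume that $X$ is injective on $G$. Put $\delta=\sum c_i\delta_i$. By \eqref{eq-tower} and induction on $j\geq 1$,
\begin{equation}\label{eq-power}
\delta^jB\subseteq A_j\quad\text{and}\quad\delta^jz-X^jz\in A_{t+j-1}\quad(z\in G_t).
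\end{equation}

\emph{Step 2: compatible equations.}
Each $\delta^{p^e}$ is a derivation of $A$ which commutes with $\Delta$. The derivations from $B$ to $\Frac A$ form a vector space of finite dimension over $\Frac A$. So we can choose $D_1,\ldots,D_r$ among the $\delta^{p^e}$ whose restrictions to $B$ form a basis of the span of all the $\delta^{p^e}|_B$. Let $q$ be a power of $p$ which exceeds the exponents of $D_1,\ldots,D_r$, and put $L=\Frac A_q$. By \eqref{eq-power} and Cramer's rule,
$$\delta^q|_B=\sum_j\alpha_jD_j|_B\quad\text{with }\alpha_j\in L.$$

Let $a_1,\ldots,a_r$ be constant indeterminates, and put
$$\hat A=(L\otimes_{A_q}A)[a_1,\ldots,a_r],\qquad\xi=\delta^q-\sum_ja_jD_j.$$
The ring $\hat A$ is a localization of $A[a_1,\ldots,a_r]$, so it is a $\Delta$-ring. The operator $\xi$ is a derivation of $\hat A$ which commutes with $\Delta$. Therefore the ideal $I$ generated by $\xi(\hat A)$ is a $\Delta$-ideal.

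\emph{Step 3: the quotient is a smaller tower.}
Since $\xi$ is a derivation which kills the $a_j$, the ideal $I$ is generated by $\xi(B)$ and the elements $\xi(z)$, where $z$ runs over bases of the $G_t$. For $b\in B$ we have
$$\xi(b)=\sum_j(\alpha_j-a_j)D_j(b).$$
The maps $D_j\colon B\to L$ are linearly independent over $L$. So $\xi(B)$ generates the ideal $(a_1-\alpha_1,\ldots,a_r-\alpha_r)$. The quotient of $\hat A$ by this ideal is the polynomial ring $L[G_{q+1},G_{q+2},\ldots]$. In this ring, \eqref{eq-power} gives
$$\xi(z)\in X^qz+L[G_{q+1},\ldots,G_{q+t-1}]\qquad(z\in G_t).$$

Choose complements $G_{q+t}=X^qG_t\oplus W_t$. As $X^q$ is injective, the $\xi(z)$ together with bases of the $W_t$ form a new system of variables, obtained by a triangular substitution. Hence
$$A':=\hat A/I=L[W_1,W_2,\ldots].$$
The image of $L[G_{q+1},\ldots,G_{q+t}]$ is $A'_t=L[W_1,\ldots,W_t]$. The image of an element of $G_{q+t}$ differs from its projection to $W_t$ by an element of $A'_{t-1}$. So \eqref{eq-tower} passes to $A'$, which is a tower with base $L$ and symbol
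$$G'_t=L\otimes_B(G_{q+t}/X^qG_t).$$
Now $\dim_LG'_t=\dim_BG_{q+t}-\dim_BG_t$ is eventually zero or a polynomial of lower degree. Apply the induction hypothesis to $A'$, and compose with the $\Delta$-homomorphism $A\to A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-modp}]
Take the tower given by Lemma \ref{lem-tower}. Its base $B$ is a finitely generated domain of characteristic $0$. After inverting one more element, we may assume that $B$ is smooth over $\Z$. For almost all $p$, the ring $B/pB$ is then reduced and nonzero, so its localization at a minimal prime is a finitely generated field. Reduce the tower modulo $p$, localize it accordingly, and apply Lemma \ref{lem-cut}.
\end{proof}

Commuting derivations extend uniquely to a separable closure, and they still commute there. This leads to the following notion.

\begin{definition}
A \emph{$p$-model} of a coefficient ring $R$ is a $\Delta$-homomorphism $R\to K$, where $K$ is the separable closure of a $\Delta$-field which is finitely generated as a field over $\F_p$. We always write $C=K^p$ and $N=[K:C]$.
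\end{definition}

By Theorem \ref{th-modp}, every coefficient ring has $p$-models for almost all $p$. The field $C$ is the separable closure of a finitely generated field, $N$ is finite, and each $\delta_i$ is $C$-linear. A choice of basis identifies $K^n$ with $C^{nN}$, and \emph{every $\Delta$-polynomial over $R$ becomes an ordinary polynomial map $C^{nN}\to C^N$}. Since $1/g=g^{p-1}/g^p$ and $g^p$ takes values in $C$, every $\Delta$-rational function becomes a rational map, defined at the same points.

\section{B\'ezout's theorem for partial differential polynomials}

In this section, we define the length of a system of equations and compute it for complete intersections.

Let $S=\E\{\Y\}/[f_1,\ldots,f_k]$ be a finitely presented $\Delta$-algebra, and let $K$ be a $p$-model of a coefficient ring containing the coefficients of the $f_i$. For a $C$-algebra $T$, let $\Delta$ act on $K\otimes_CT$ through $K$. The functor
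$$T\longmapsto\{y\in(K\otimes_CT)^n:\ f_1(y)=\cdots=f_k(y)=0\}$$
is represented by a closed subscheme $Z_K(S)\subseteq\A_C^{nN}$.

\begin{definition}
We say that $S$ has \emph{$\Delta$-length} $d\in\Z$ if there is a coefficient ring $R$, containing the coefficients of the $f_i$, such that for every prime $p$ and every $p$-model $K$ of $R$, the scheme $Z_K(S)$ is $C$-complete and $\len Z_K(S)=d$ in $\F_p$.
\end{definition}

\begin{proposition}\label{prop-length}
The $\Delta$-length has the following properties.
\begin{itemize}
\item[1)] If it exists, it is unique.
\item[2)] Its existence and its value depend only on the isomorphism class of the $\Delta$-$\E$-algebra $S$. They do not change if $S$ is replaced by $S[1/g]$, where $g\in S$ vanishes at no solution of the system in $\E$.
\item[3)] The algebra $\E$ has $\Delta$-length $1$. If $S$ and $S'$ have $\Delta$-lengths $d$ and $d'$, then $S\times S'$ has $\Delta$-length $d+d'$.
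\end{itemize}
\end{proposition}
\begin{proof}
The condition in the definition is preserved when $R$ is enlarged. So two possible values are congruent modulo almost all primes by Theorem \ref{th-modp}, which gives 1).

An isomorphism between two presentations is expressed by finitely many $\Delta$-polynomials and identities. Once $R$ contains their coefficients, it induces an isomorphism of the corresponding $C$-schemes. Next, $Z_K(S[1/g])$ is the open subscheme of $Z_K(S)$ on which the norm of $g$ is invertible. By Lemma \ref{lem-transfer}, the two schemes have the same $C$-points when $R$ is large enough. So 2) follows from Lemma \ref{lem-complete}.

Finally, $Z_K(\E)$ is a reduced rational point. Since $K/C$ is purely inseparable, $K\otimes_CT$ and $T$ have the same idempotents. Hence $Z_K(S\times S')=Z_K(S)\sqcup Z_K(S')$, and 3) follows.
\end{proof}

We now give the main result of this section.

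\begin{theorem}\label{th-bezout}
Let $F_1,\ldots,F_n\in\E\{y_0,\ldots,y_n\}$ be $\Delta$-homogeneous of degrees $r_1,\ldots,r_n\geq1$, and let $V\subseteq\PP^n(\E)$ be their common zero set.
\begin{itemize}
\item[1)] $V$ is not empty.
\item[2)] If $V$ has $\Delta$-dimension $0$, then after a linear change of coordinates $V$ does not meet the hyperplane $y_0=0$.
\item[3)] If $V$ does not meet $y_0=0$, then
$$S=\E\{\Y\}/[F_1(1,\Y),\ldots,F_n(1,\Y)]$$
has $\Delta$-length $r_1\cdots r_n$.
\end{itemize}
\end{theorem}
\begin{proof}
A generic hyperplane does not meet an affine $\Delta$-variety of $\Delta$-dimension $0$ \cite[Theorem 3.2]{Li}. Applied in each chart, this gives 2). For the other assertions, let $K$ be a $p$-model of a coefficient ring $R$ which contains the coefficients of the $F_i$.

\emph{Step 1: the ambient space.}
Consider the Grassmannian of $N$-dimensional $C$-subspaces $\mathcal L$ of $K^{n+1}$. Let $\overline M$ be its closed subscheme of $K$-stable subspaces. Let $M_j\subseteq\overline M$ be the open subscheme on which the $j$-th coordinate maps $\mathcal L$ isomorphically onto $K$. A $T$-point of $M_j$ is the $(K\otimes_CT)$-span of a unique vector whose $j$-th coordinate is $1$. So $M_j\cong\A_C^{nN}$, and $M=\bigcup_jM_j$ is a smooth variety of dimension $nN$. It is the Weil restriction of $\PP^n_K$. Every $C$-point of $\overline M$ is a $K$-line, and so lies in $M$. By Lemma \ref{lem-complete}, $M$ is $C$-complete.

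\emph{Step 2: the equations as a section.}
Let $\mathcal O_r$ be the vector bundle of rank $N$ on $M$ whose fiber at a $T$-point $\mathcal L$ is $\Hom_{K\otimes T}(\mathcal L^{\otimes r},K\otimes T)$, the tensor power being taken over $K\otimes T$. A $\Delta$-homogeneous polynomial $F$ of degree $r$ defines the section $v^{\otimes r}\mapsto F(v)$, where $v$ is a local generator of $\mathcal L$. By $\Delta$-homogeneity, this does not depend on $v$. So $F_1,\ldots,F_n$ define a section of the bundle $\mathcal V=\bigoplus_i\mathcal O_{r_i}$, which has rank $nN$.

Let $Z\subseteq M$ be the zero scheme of this section. It is $C$-complete. By \cite[Propositions 6.1 and 14.1]{fulton}, the class
$$\zeta=\{c(\mathcal V)\cap s(Z,M)\}_0\in\CH_0(Z)$$
maps to $c_{nN}(\mathcal V)\cap[M]$ in $\CH_0(M)$.

\emph{Step 3: the degree of $\zeta$.}
Choose distinct elements $c_1,c_2,\ldots$ of $K$. The forms $\prod_{j=1}^{r_i}(y_i-c_jy_0)$, for $i=1,\ldots,n$, give a second section of $\mathcal V$. Consider a zero of it with values in a local ring $T$. Then $K\otimes_CT$ is also local. If $y_0$ were not a unit, the equations would show that no $y_i$ is a unit. So we may take $y_0=1$, and then each $y_i$ equals one of $c_1,\ldots,c_{r_i}$. Thus the zero scheme of this section consists of $r_1\cdots r_n$ reduced rational points. Since $M$ is $C$-complete, we obtain
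\begin{equation}\label{eq-degree}
\deg\zeta=r_1\cdots r_n\quad\text{in }\F_p.
\end{equation}

\emph{Step 4: conclusion.}
Suppose $V$ is empty. By Lemma \ref{lem-transfer}, we can choose $R$ so that $Z(C)$ is empty for every $p$-model. Then $\deg\zeta=0$. By \eqref{eq-degree} and Theorem \ref{th-modp}, almost every prime divides $r_1\cdots r_n$. This contradiction proves 1).

In the situation of 3), we can choose $R$ so that $Z(C)\subseteq M_0(C)$ for every $p$-model. We have $Z\cap M_0=Z_K(S)$, and this scheme is $C$-complete by Lemma \ref{lem-complete}. The bundle $\mathcal V$ is trivial on $M_0$, so $\zeta$ restricts to $s(Z_K(S),\A_C^{nN})_0$. Now Lemma \ref{lem-complete} and \eqref{eq-degree} give $\len Z_K(S)=r_1\cdots r_n$ in $\F_p$.
\end{proof}

Together with Proposition \ref{prop-length}, the theorem gives statements which do not mention characteristic $p$.

\begin{cor}
Let $S$ be as in Theorem \ref{th-bezout}, and let $S'$ be obtained in the same way from polynomials of degrees $r'_1,\ldots,r'_{n'}$ on $\PP^{n'}$.
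\begin{itemize}
\item[1)] If $S[1/g]\cong S'[1/g']$ as $\Delta$-$\E$-algebras, for some nowhere vanishing $g$ and $g'$, then $r_1\cdots r_n=r'_1\cdots r'_{n'}$.
\item[2)] If $S\cong\E^k$, then $k=r_1\cdots r_n$.
\end{itemize}
\end{cor}

\begin{example}
The polynomial $y_0\delta_1y_1-y_1\delta_1y_0$ is $\Delta$-homogeneous of degree $2$. Its zero set is the projective line over the kernel of $\delta_1$, which is infinite-dimensional when $m\geq2$. After the change of coordinates in 2), its $\Delta$-length is $2$.
\end{example}

\begin{example}
Let $F(\mathbf u_0,\ldots,\mathbf u_d)$ be the $\Delta$-Chow form of a $\Delta$-variety of $\Delta$-degree $r$, in the sense of \cite{Li}. Choose generic vectors $\mathbf a,\mathbf b,\mathbf u_1,\ldots,\mathbf u_d$ in $\E^{n+1}$. By \cite[Theorem 5.3]{Li}, $F(y_0\mathbf a+y_1\mathbf b,\mathbf u_1,\ldots,\mathbf u_d)$ is $\Delta$-homogeneous of degree $r$, and it does not vanish at $(0:1)$. So $r$ is the $\Delta$-length of the equation which the Chow form cuts out on a generic pencil of hyperplanes, as for algebraic varieties.
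\end{example}

\section{Injective definable maps are surjective}

In this section, we prove the Ax--Grothendieck theorem from the following weak form of resolution of singularities.
\begin{itemize}
\item[$(\mathrm R_p)$] Every integral projective scheme over $\F_p$ admits a proper birational morphism from a regular integral scheme.
\end{itemize}
We shall count definable sets by an invariant which is additive and detects nonempty sets. Unlike a number of points, it cannot be multiplicative in fibrations.

\begin{example}\label{ex-fubini}
Let $\E_1$ be the kernel of $\delta_1$. Every fiber of $\delta_1\colon\E\to\E$ is an affine line over $\E_1$. The same holds for the map $\E\setminus\{0\}\to\E$ given by $y\mapsto(1-\delta_1y)/y$, whose fiber over $w$ is defined by $\delta_1y+wy=1$. A count which is multiplicative in fibrations would therefore agree on $\E$ and $\E\setminus\{0\}$, and so would vanish on a point.
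\end{example}

\subsection{A counting polynomial over imperfect fields}
Let $C$ be the separable closure of a finitely generated field of characteristic $p$. A regular $C$-scheme need not be smooth over $C$, but it is essentially smooth over $\F_p$.

For a $C$-scheme $X$, let $\D(X)$ be the triangulated category of modules over the motivic Eilenberg--MacLane spectrum $H\Z$, pulled back from $\F_p$. The prime $p$ is \emph{not} inverted. We write $\one$ for the unit and $\langle q\rangle$ for $(q)[2q]$. For $f\colon X\to\operatorname{Spec}C$, put $M(X)=f_!\one\in\D(C)$, and put $T_q=\one\langle-q\rangle\in\D(C)$. The following facts do not depend on resolution.

\begin{fact}\label{fact-motives}\
\begin{itemize}
\item[1)] The categories $\D(X)$ are idempotent complete and have the six operations, with base change and localization. We have $f_!=f_*$ for $f$ proper, and $f^!=f^*\langle d\rangle$ for $f$ smooth of relative dimension $d$ \cite[Theorem 2.4.50, \S7.2]{CD}, \cite[\S2]{CDint}. In particular, for $Z$ closed in $X$ there is an exact triangle $M(X\setminus Z)\to M(X)\to M(Z)$.
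\item[2)] For $W$ regular, $\Hom_{\D(W)}(\one,\one\langle q\rangle[j])$ is $\CH^q(W)$ for $j=0$ and zero for $j>0$, compatibly with open restriction. For a closed immersion $i$ of codimension $c$ between regular $C$-schemes, $i^!\one\cong\one\langle-c\rangle$. (These hold for smooth $\F_p$-schemes by \cite{voevodsky} and relative purity, and they pass to the limit.)
\item[3)] For a prime $\ell\neq p$, the $\ell$-adic realization is an additive functor on the constructible objects of $\D(C)$, among them all $M(X)$. It takes values in finite-dimensional graded $\Q_\ell$-vector spaces and sends $T_q$ to a line \cite[\S7.2]{CDet}.
\item[4)] Let $\mathcal H$ be an idempotent complete full additive subcategory which generates a triangulated category $\mathcal T$. Suppose $\Hom(H,H'[j])=0$ for all $H,H'\in\mathcal H$ and $j>0$. Then $K_0(\mathcal T)$ is the Grothendieck group of $\mathcal H$ with respect to direct sums \cite[Theorems 4.3.2 and 5.3.1]{bondarko}.
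\end{itemize}
\end{fact}

\begin{lemma}\label{lem-vanish}
Let $g\colon X\to Y$ be a morphism of $C$-schemes with $Y$ regular. Then $\Hom_{\D(Y)}(g_!\one,\one\langle q\rangle[j])=0$ for all $q$ and all $j>0$.
\end{lemma}
\begin{proof}
By localization and Noetherian induction, we may assume that $X$ is affine. Then $g$ factors through a closed immersion $i\colon X\to W=\A^a_Y$. The group in question is $\Hom_{\D(W)}(i_*\one,\one\langle q+a\rangle[j])$, which we denote by $H^j_X$. Write $H^j(-)$ for $\Hom_{\D(-)}(\one,\one\langle q+a\rangle[j])$. There is an exact sequence
$$H^{j-1}(W)\to H^{j-1}(W\setminus X)\to H^j_X\to H^j(W)=0.$$
The first map is surjective. Indeed, for $j=1$ it is a restriction of Chow groups, and for $j>1$ its target is zero.
\end{proof}

Let $\mathcal H$ consist of the direct summands of finite sums of objects $M(X)\langle q\rangle$, with $X$ regular and proper. Let $\mathcal T\subseteq\D(C)$ be the full triangulated subcategory generated by $\mathcal H$. For regular proper $X$ and $Y$, adjunction and base change give
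$$\Hom(M(X),M(Y)\langle q\rangle[j])=\Hom_{\D(Y)}(g_!\one,\one\langle q\rangle[j]),$$
where $g\colon X\times_CY\to Y$ is the projection. By Lemma \ref{lem-vanish}, item 4) of Fact \ref{fact-motives} applies.

For $H\in\mathcal H$, consider the composition pairing
$$\Hom(T_q,H)\times\Hom(H,T_q)\longrightarrow\Hom(T_q,T_q)=\Z.$$
Let $\mu_q(H)$ be the rank of its reduction modulo $p$. This rank is finite. Indeed, if $\mu_q(H)\geq r$, then some composite $T_q^{\oplus r}\to H\to T_q^{\oplus r}$ has nonzero determinant, so the $\ell$-adic realization of $H$ has dimension at least $r$. The pairing of a direct sum is block diagonal, so $\mu_q$ is additive. It therefore extends to a homomorphism $K_0(\mathcal T)\to\Z$. Whenever $M(X)\in\mathcal T$, we put
$$P(X)=\sum_q\mu_q(M(X))\,t^q.$$

\begin{lemma}\label{lem-regular}
Let $X$ be an integral regular proper $C$-scheme of dimension $d$.
\begin{itemize}
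\item[1)] If $X(C)\neq\emptyset$, then $P(X)$ is a polynomial of degree $d$ with positive leading coefficient.
\item[2)] If $X(C)=\emptyset$, then $P(X)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
1) We have $\Hom(T_q,M(X))=\CH^q(X)$, so $\mu_q(M(X))=0$ unless $0\leq q\leq d$. A regular scheme is smooth at a rational point. Let $i\colon\operatorname{Spec}C\to U$ be such a point, where $U\subseteq X$ is a smooth open subscheme with structure map $u$. Then $M(U)=u_!u^!T_d$. As $u\circ i$ is the identity, the composite of counits
$$T_d=u_!i_!i^!u^!T_d\longrightarrow M(U)\longrightarrow T_d$$
is an isomorphism. The obstruction to extending the second map along $M(U)\to M(X)$ lies in $\Hom(M(X\setminus U),T_d[1])$, which is zero by Lemma \ref{lem-vanish}. So $T_d$ is a direct summand of $M(X)$, and $\mu_d(M(X))\geq1$.

2) We first claim that for every $C$-scheme $Y$, each map $\beta\colon M(Y)\to\one$ is a sum of maps which factor through restrictions $M(Y)\to M(x)$ to closed points. We may assume that $Y$ is reduced, and we use Noetherian induction. The case of dimension $0$ is clear. Otherwise, choose an integral regular affine open subscheme $U$ of dimension $e>0$. Purity for an embedding of $U$ in affine space gives $\Hom(M(U'),\one)=\CH^e(U')$ for all open $U'\subseteq U$, compatibly with restriction. So $\beta$ vanishes on $M(U')$ for some nonempty $U'$. Then $\beta$ factors through $M(Y\setminus U')$, and the claim follows.

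Next, let $x$ be a closed point which is not rational. We show that the composite of the unit $\one\to M(x)$ with any $\gamma\colon M(x)\to\one$ lies in $p\Z$. Embed $x$ in some $\PP^a_C$, and let $z$ be the composite $M(\PP^a)\to M(x)\to\one$. Then
$$z\in\Hom(M(\PP^a),\one)=\CH^a(\PP^a)\cong\Z.$$
The class $z$ restricts to zero on $\PP^a\setminus\{x\}$. So it is a multiple of the class of $x$, which is divisible by $p$. Composing with the unit $\one\to M(\PP^a)$ proves the assertion.

Now suppose $X(C)=\emptyset$. Let $f$ be the structure map of $X$, and let $\epsilon\colon\one\to f_*\one=M(X)$ be the unit. By the two preceding paragraphs, $\beta\circ\epsilon\in p\Z$ for every $\beta\colon M(X)\to\one$. By adjunction, every map $T_q\to M(X)=f_*\one$ factors through $\epsilon\langle-q\rangle\colon T_q\to M(X)\langle-q\rangle$. So every composite $T_q\to M(X)\to T_q$ is a twist of some $\beta\circ\epsilon$. Hence $\mu_q(M(X))=0$ for all $q$.
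\end{proof}

\begin{proposition}\label{prop-count}
Assume $(\mathrm R_p)$. Then $P(X)\in\Z[t]$ is defined for every $C$-scheme $X$, and the following assertions hold.
\begin{itemize}
\item[1)] $P(X)=P(Z)+P(X\setminus Z)$ for $Z$ closed in $X$.
\item[2)] If $X(C)=\emptyset$, then $P(X)=0$.
\item[3)] If $X(C)\neq\emptyset$, then $P(X)$ is nonzero, with positive leading coefficient.
\end{itemize}
\end{proposition}
\begin{proof}
We first note that every integral $C$-scheme $X$ is birational to an integral regular proper $C$-scheme $\tilde X$. To see this, we may assume that $X$ is closed in $\PP^a_C$. It descends to a finitely generated subfield $C_0$ over which $C$ is separably algebraic. Write $C_0$ as the function field of a projective variety $B$ over $\F_p$. Take the closure of the descended scheme in $\PP^a\times B$, resolve it, pass to the generic fiber, and extend scalars to $C$. The last two operations preserve regularity.

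So $X$ and $\tilde X$ have a common dense open subscheme $U$. By localization and induction on dimension, $M(X)\in\mathcal T$ for all $C$-schemes $X$, and 1) holds. For integral $X$ we obtain
\begin{equation}\label{eq-birational}
P(X)=P(\tilde X)-P(\tilde X\setminus U)+P(X\setminus U).
\end{equation}
By Lemma \ref{lem-regular} and induction, $P(X)$ is always a polynomial of degree at most $\dim X$.

For 2), use induction on dimension. By 1), we may assume that $X$ is integral. If $\tilde X$ had a rational point, it would be smooth there. Rational points are dense in a smooth variety over a separably closed field, so $U$ would have one. Hence $\tilde X(C)=\emptyset$, and all three terms on the right of \eqref{eq-birational} vanish.

For 3), assertions 1) and 2) allow us to replace $X$ by the closure of $X(C)$. Let $d$ be its dimension, and let $X_1,\ldots,X_k$ be its components of dimension $d$. Rational points are dense in each $X_i$, so $\tilde X_i(C)\neq\emptyset$. Up to terms of degree less than $d$, we have $P(X)=\sum_iP(\tilde X_i)$. Now apply Lemma \ref{lem-regular}.
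\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{th-ax}
Assume $(\mathrm R_p)$ for infinitely many primes $p$. Let $X$ be a definable set in a differentially closed field of characteristic $0$ with $m$ commuting derivations. Then every injective definable map $f\colon X\to X$ is surjective.
\end{theorem}
\begin{proof}
The statement is a scheme of first-order sentences, so we may work in $\E$. Suppose $X\subseteq\E^n$. Put $Y=f(X)$, let $\Gamma$ be the graph of $f$, and suppose $a\in X\setminus Y$.

Fix quantifier-free formulas for $X$, $Y$ and $\Gamma$. Fix also tuples of $\Delta$-rational functions $\rho_1,\ldots,\rho_k$ which piecewise give both $f$ and $f^{-1}$. Then the following statements hold in $\E$:
\begin{itemize}
\item $\Gamma\subseteq X\times Y$, and both projections are injective on $\Gamma$;
\item for every $x\in X$, some $\rho_i$ is defined at $x$ and $(x,\rho_i(x))\in\Gamma$;
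\item for every $y\in Y$, some $\rho_i$ is defined at $y$ and $(\rho_i(y),y)\in\Gamma$;
\item $Y\subseteq X$ and $a\in X\setminus Y$.
\end{itemize}
After clearing denominators, they form a universal sentence. By Lemma \ref{lem-transfer} and Theorem \ref{th-modp}, this sentence holds in a $p$-model $K$, for some $p$ satisfying $(\mathrm R_p)$.

Identify $K^n$ with $C^{nN}$. Then $X(K)$, $Y(K)$ and $\Gamma(K)$ are the sets of $C$-points of constructible subsets of affine spaces over $C$. By item 1) of Proposition \ref{prop-count}, $P$ extends additively to constructible subsets. By item 2), its value depends only on the set of $C$-points.

The projection $\Gamma(K)\to X(K)$ is a bijection whose inverse is piecewise rational over $C$. So we can partition $X(K)$ into the sets of $C$-points of finitely many locally closed subschemes, on each of which the inverse is given by a morphism. Each such subscheme is isomorphic to the graph of its morphism, and the $C$-points of these graphs partition $\Gamma(K)$. Hence $P(X(K))=P(\Gamma(K))$. In the same way, $P(Y(K))=P(\Gamma(K))$. It follows that
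$$P\big(X(K)\setminus Y(K)\big)=0.$$
But $X(K)\setminus Y(K)$ contains the image of $a$. This contradicts item 3) of Proposition \ref{prop-count}.
\end{proof}

Recall that the Grothendieck ring of a structure is generated by its definable sets, modulo definable bijections and additivity on disjoint unions \cite{KS}.

\begin{cor}
Under the hypothesis of Theorem \ref{th-ax}, the following assertions hold.
\begin{itemize}
\item[1)] An injective $\Delta$-polynomial map from a $\Delta$-variety to itself is bijective.
\item[2)] If $X\to Y$ and $Y\to X$ are definable injections, then both are bijections.
\item[3)] No nonempty definable set has class $0$ in the Grothendieck ring of $\E$. In particular, this ring is nonzero and has characteristic $0$.
\end{itemize}
\end{cor}
\begin{proof}
Assertion 1) is a special case of the theorem, and 2) follows by applying it to the two composites. If $Z$ has class $0$, then there is a definable bijection $W\sqcup Z\to W$ for some $W$. This is an injective self-map of $W\sqcup Z$ whose image misses $Z$. So $Z$ is empty.
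\end{proof}

\section{Conclusion}
We have shown that every consistent system of algebraic partial differential equations has a solution in a finitely generated field modulo almost every prime. Through these solutions, finite-dimensional intersection theory applies to partial differential varieties. This gives an intrinsic length for which B\'ezout's theorem is an equality. Given resolution of singularities in positive characteristic, it also gives the Ax--Grothendieck theorem for all definable maps.

Two problems remain. The first is to prove Theorem \ref{th-ax} without resolution. Alterations do not suffice for our argument: they require $p$ to be inverted, and then a purely inseparable point cannot be told from a rational one. The second is to decide which systems, other than complete intersections, have a $\Delta$-length. In particular, we do not know whether each connected component of a complete intersection has one.

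\end{document}
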